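# A Unique Dark Dimension without Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swampland principles and astrophysical data have been used to single out one mesoscopic extra dimension. The data exclude two such dimensions only if heavy Kaluza–Klein (KK) gravitons do not decay quickly into lighter modes, and it has been argued that they do once the internal space has no isometries. We show that they do not. We bound the tree-level two-body width of a mode of mass $m$ into all bulk states, in any smooth warped compactification of a two-derivative theory with $n$ extra dimensions of size $1/\mu$. For $n=2$ the width is at most of order $\mu m^2\ln(m/\mu)/M_p^2$, parametrically below the width into photons. Two large dimensions of any smooth shape must then have radius $R\lesssim2$ nm, where $0.3\,\mu$m was previously allowed. The prediction of a single Dark Dimension therefore does not require KK number conservation.

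## 1 Introduction

The Swampland program [1] is most predictive when a parameter of the low-energy theory is extremely small. Montero, Vafa and Valenzuela [2] applied it to the dark energy $\Lambda$. From the distance conjecture [3] and tests of Newton's law, they inferred a KK tower with compactification length $\lambda\Lambda^{-1/4}$, where $10^{-4}<\lambda<1$ and $\Lambda^{-1/4}\approx88\,\mu$m. The heating of neutron stars by decaying KK gravitons [4] then left exactly one extra dimension.

The last step assumes that KK gravitons survive until they decay into Standard Model particles. Without isometries, KK number is not conserved and they can cascade down the tower instead [5, 6]. On this basis Anchordoqui, Antoniadis and Lüst [7] argued that two micron-size dimensions are viable. Hardy, Sokolov and Stubbs [8] found that, with such a cascade, the leading astrophysical limit on two dimensions is supernova cooling, $R\lesssim0.3\,\mu$m. This lies inside the window of [2], so the number of dark dimensions is again an open question.

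In this paper we settle it for all smooth geometries. Under the assumptions of section 2, the total tree-level width of any KK mode of mass $m\gg\mu$ into two bulk particles obeys

$$
\Gamma_{\rm bulk}\le C\,\frac{\mu\,m^2}{M_p^2}\times
\begin{cases}1,& n=1,\\ \ln(m/\mu),& n=2,\\ (m/\mu)^{n/2-1},& n\ge3.\end{cases}
\tag{1.1}
$$

The constant $C$ depends on the shape of the background, but not on the mode. The rate assumed in [7] is $m^{7/2}/(\mu^{1/2}M_p^2)$, larger by a factor $10^{11}/C$ for a micron-size space and the relevant masses. With (1.1), the limits from KK graviton decays apply to every smooth shape, and they exclude $n=2$.

The closest earlier work concerns five dimensions. De Giorgi and Vogl [9] found that the decay into two KK gravitons is suppressed near threshold in the Randall–Sundrum model. Lee, Randall and Riojas [10] and Langhoff [11] showed that this holds for any warping of one extra dimension, and traced it to the massless five-dimensional graviton. We build on that insight, but two new problems arise. For $n\ge2$ the spectrum and wave functions are unknown, and there are many more channels. The daughters can also be vectors, scalars or fermions, which mix in a curved background. We treat all channels together in light-cone gauge, using the standard kinematics of cubic vertices [12, 13] and the two-body picture of collinear radiation [14]. The sum over channels is controlled by an elliptic estimate. For scalar eigenfunctions, Wyman [15] showed that triple overlaps are negligible when the triangle inequality for the masses fails by a fixed fraction. Our decays take place at the edge of that region.

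Section 2 sets out the assumptions and describes the tower. Section 3 derives (1.1). Section 4 combines it with observations, and section 5 discusses further consequences and the limits of the argument.

## 2 Some properties of Kaluza–Klein towers

We consider Einstein gravity in $4+n$ dimensions, with the reduced Planck mass $\hat M$ appearing as an overall factor $\hat M^{n+2}$ in the action. We assume the following.

* The bulk matter consists of finitely many scalars, $p$-form and Yang–Mills fields, spin-½ fermions and, in supergravity, gravitini. The action is gauge invariant and has standard positive kinetic terms. Bosonic terms have at most two derivatives and fermion bilinears at most one. Potentials and scalar-dependent couplings are arbitrary.
* The background is a tachyon-free solution with four-dimensional Poincaré symmetry,
$$ds^2=e^{2A(y)}\big(\eta_{\mu\nu}dx^\mu dx^\nu+g_{rs}(y)\,dy^rdy^s\big),\tag{2.1}$$
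and all fields are smooth on a closed manifold $X$. Quotients by finite groups are allowed, since they only remove modes. Effects of order the Hubble rate are neglected.
* The Standard Model lives on a probe brane at a point $y_0$, where we set $A(y_0)=0$.

No symmetry of $X$ is required. For example, a holomorphic map from $X=S^2$ to a spherical scalar target of suitable area gives a solution [16], and a generic map of high degree leaves no isometry.

We write $1/\mu$ for the size of $X$, so that $M_p^2=\hat M^{n+2}\int_Xe^{(n+2)A}\sim\hat M^{n+2}\mu^{-n}$. The letter $C$ denotes constants that depend only on the couplings and the background in units of $\mu$. We set $\mu=1$ in the derivation.

Let $p^\pm=E\pm p^3$, with $p^+\propto i\partial_-$. The index $I$ runs over the two transverse directions and over $X$. Define the transverse momentum and velocity by

$$p_I=(k_i,-i\nabla_r),\qquad v_I=p_I/p^+ .$$

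The fluctuations have two properties that we will need.

First, the physical states are sections $\Phi$ of a Hermitian vector bundle on $X$, with the $L^2$ norm, and

$$p^+p^-=k^2+L,\qquad L=-g^{rs}\nabla_r\nabla_s+\text{lower order}.\tag{2.2}$$

The operator $L$ is self-adjoint and independent of $k$ and $p^+$. Its orthonormal eigenfunctions $\Phi_a$, with eigenvalues $m_a^2\ge0$, label all four-dimensional species and helicities.

Second, up to a smooth normalization, the full set of field components in light-cone gauge is

$$U=(p^+)^{\sigma}\Big[U_0(v)+\frac1{p^+}\,U_1\big(v,1/p^+,y\big)\Big]\Phi .\tag{2.3}$$

Here $\sigma=0$ for bosons and $\sigma=\frac12$ for fermions. The polynomial $U_0$ is the flat-space one, and $U_1$ is a polynomial with smooth coefficients.

To see this, grade all components by their weight under boosts along $x^3$, with $\partial_-$ of weight one. The background has weight zero. It enters the linearized equations through gradients, curvatures, fluxes and masses, each of which takes the place of at least one derivative.

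In any component of a gauge transformation or field equation, the variable of lowest weight appears with the largest allowed power of $\partial_-$. That term has no room for a background factor, so it is the same as in flat space. The flat-space elimination [12] is triangular in the weight and uses only these terms, so it goes through unchanged.

For gravity, one sets $h_{-M}=0$. The $--$ equation gives $h_{II}=0$, the $-I$ equations determine $\partial_-^2h_{+I}$, and the $+-$ equation determines $\partial_-^2h_{++}$. Gauge fields work in the same way, as do fermions with one power of $\partial_-$. A dependent component whose weight is lower than that of $\Phi$ by $\ell$ equals $(p^+)^{-\ell}$ times an operator of order $\ell$ acting on $\Phi$. The principal part of that operator is the flat one. This is (2.3).

The remaining equation has weight zero and the flat principal part, so it contains no $p^+$ apart from $p^+p^-$. Four-dimensional null rotations shift $k$ and leave $\Phi$ fixed, which gives (2.2). Finally, the conserved inner product on a surface of constant $x^+$ has a density of weight one. Only the flat terms $\Phi^\dagger\partial_-\Phi$, and their fermionic analogue, are possible. Hence the norm is the $L^2$ norm, and its conservation makes $L$ self-adjoint.

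Now let a parent $a$ of mass $m$ decay at rest into $b$ and $c$, where $b$ is the daughter with less energy. Write $p_b^+=zm$ and $p_c^+=\bar zm$, with $\bar z=1-z$. The daughters have transverse momenta $\pm k$, fixed by

$$m^2=\frac{k_{bc}^2}{z\bar z}+\frac{m_b^2}{z}+\frac{m_c^2}{\bar z}.\tag{2.4}$$

The spin-averaged decay is isotropic. We may therefore restrict the polar angle of $b$ to $0\le\cos\theta\le\frac12$ and multiply by four. In this range $E_b\le zm\le\frac32E_b$, so $z\le\frac34$.

Let $S_z$ be the set of pairs that solve (2.4) with real $k_{bc}$ and satisfy $k_{bc}^2+m_b^2\le z^2m^2$ and $m_c\le m$. The two-body phase space is $dz\,d\phi/16\pi^2$, so

$$\Gamma_{\rm bulk}\le\frac1{4\pi m}\int_0^{3/4}dz\ \max\sum_{(b,c)\in S_z}|\mathcal M_{bc}|^2 .\tag{2.5}$$

The maximum is over the helicity of the parent and the direction of $k$.

## 3 Lorentz invariance and the bound on the cascade

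In $4+n$ dimensions the parent is a massless particle moving along $X$. In flat space it could only split collinearly, and the amplitude vanishes there. The background should allow a relative momentum of order $\sqrt{zm\mu}$, but no more. We now make this precise by showing that

$$\sum_{S_z}|\mathcal M_{bc}|^2\le C\,\frac{m^4}{\hat M^{n+2}}\;h^{2-n/2}\qquad\text{whenever}\quad h\equiv\frac1{zm}\le1 .\tag{3.1}$$

Call an operator *tame* if it is a polynomial in the velocities $v_a,v_b,v_c$ whose coefficients are smooth on $X$, with every derivative bounded uniformly in $m$ and $z$.

### The amplitude

The amplitude is the cubic part of the action evaluated on three solutions (2.3). We claim that, up to complex conjugation,

$$\mathcal M_{bc}=\frac{m^2}{\hat M^{1+n/2}}\int_X\big(Q^{IJ}w_Iw_J+h\,\mathcal T\big)\,\Phi_a^*\Phi_b\Phi_c,\qquad w=v_b-v_c,\tag{3.2}$$

with $Q$ a tame coefficient and $\mathcal T$ a tame operator.

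A derivative on any leg gives $(p^+,p_I,p^-)=p^+(1,v_I,v^2)$, up to lower-order terms. A bosonic vertex has at most two derivatives. A fermionic one has at most one, together with two factors of $\sqrt{p^+}$. Every term is therefore $m^2$ times a tame operator.

A term gains a factor $1/p^+\le4h$ if it involves $U_1$, has fewer derivatives on the fluctuations, differentiates a coefficient, or arises from reordering derivatives. All such terms belong to $h\mathcal T$.

What remains at each point of $X$ is a flat-space vertex $m^2P(v_a,v_b,v_c)$, with frozen couplings and commuting velocities. It contains no background tensor, so it is invariant under $SO(1,3+n)$. Two subgroups fix its form.

* Null rotations shift all three velocities by the same vector and leave each $\Phi$ fixed. So $P$ depends only on differences of velocities.
* Boosts send $m\to\kappa m$ and $v\to v/\kappa$. So $P$ is homogeneous of degree two.

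Integration by parts gives $v_a=zv_b+\bar zv_c$, again up to $h\mathcal T$. Then $v_b-v_a=\bar zw$ and $v_c-v_a=-zw$, so $P$ is a quadratic form in $w$. Its coefficients are polynomial in $\sqrt z$ and $\sqrt{\bar z}$, hence bounded. This establishes (3.2) for all spins.

### The sum over final states

Equation (3.1) follows from (3.2) and the estimate

$$\sum_{S_z}\Big|\int_X w^j\,\mathcal T\,\Phi_a^*\Phi_b\Phi_c\Big|^2\le C\,h^{\,j-n/2},\qquad j=0,1,2,\tag{3.3}$$

valid for any tame $\mathcal T$ and any $j$ components of $w$. To prove it, take numbers with $\sum|\beta_{bc}|^2=1$ and form the two-particle wave function

$$F(x;y_1,y_2)=\sum_{S_z}\beta_{bc}\,e^{ik_{bc}x}\,\Phi_b(y_1)\Phi_c(y_2),\qquad x\in\mathbb R .$$

The left side of (3.3) is the supremum over $\beta$ of the squared integral with $\Phi_b\Phi_c$ replaced by $F(0;y,y)$ and $k$ by $-i\partial_x$.

By a finite partition of unity we can work in one coordinate patch with the bundle trivialized. Replacing covariant derivatives by ordinary ones changes the velocities by $h$ times a tame operator, which does not affect (3.3). So we take

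$$v_b=-ih\,\partial_{y_1},\qquad v_c=-\frac{i}{\bar zm}\,\partial_{y_2}.$$

Tame operators on $F$ are polynomials in these and in $h\partial_x$, with coefficients depending on $y_1$ and $y_2$. Tame operators on $\Phi_a$ are polynomials in $\partial_y/m$.

On $S_z$ the numbers $hk_{bc}$, $hm_b$ and $m_c/m$ are at most one. Elliptic regularity for $L$ then gives, for every $x$ and all tame $\mathcal T,\mathcal T'$,

$$\|\mathcal TF(x)\|_{L^2(X\times X)}\le C,\qquad\|\mathcal T'\Phi_a\|_{L^2(X)}\le C.\tag{3.4}$$

Write $g[p,q]=g^{rs}p_rq_s$. The principal part of (2.4), divided by $m^2$, is

$$\mathcal H=z\,g(y_1)[v_b,v_b]+\bar z\,g(y_2)[v_c,v_c]-1-\frac h{\bar zm}\,\partial_x^2 .$$

Since $zh=1/m$, the lower-order terms in $L$ contribute $1/m$ times a tame operator. So does the commutator of $\mathcal H$ with any tame operator. Thus for each tame $\mathcal T$ there is a tame $\mathcal T_1$ with

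$$m\,\mathcal H\,\mathcal TF=\mathcal T_1F .\tag{3.5}$$

Introduce centre-of-mass and relative coordinates by $y_1=Y+\bar z\xi$ and $y_2=Y-z\xi$. The Jacobian is one, and

$$V\equiv zv_b+\bar zv_c=-\frac im\,\partial_Y,\qquad w=-\frac{ih}{\bar z}\,\partial_\xi .$$

The component of $w$ along $k$ is likewise $-ih\,\partial_x/\bar z$.

Now expand the two metrics in $\mathcal H$ about $Y$.

* At zeroth order they give $g[V,V]+z\bar z\,g[w,w]$.
* At first order they give
$$z\bar z\,(\xi\cdot\partial g)\big([v_b,v_b]-[v_c,v_c]\big)=-\frac im\,(\xi\cdot\partial g)[\partial_\xi,\,v_b+v_c].$$
* The Taylor remainder is $z\,\xi\xi=\xi\xi/(mh)$ times a tame operator.

Next put $\xi=e(Y)\eta$, with $e$ an orthonormal frame. This turns $g(Y)[\partial_\xi,\partial_\xi]$ into $\partial_\eta^2$. It also shifts $\partial_Y$ by a term of the form $\eta\,\partial_\eta$, which is tame after division by $m$. With $V$ now taken at fixed $\eta$, we obtain

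$$m\mathcal H=m\big(g(Y)[V,V]-1\big)-\frac h{\bar z}\big(\partial_x^2+\partial_\eta^2\big)+\Big(\eta\,\partial_\eta+\frac{\eta\eta}h+1\Big)\cdot\text{tame},\tag{3.6}$$

where indices in the last term are suppressed.

The natural scale of the relative motion is therefore $\sqrt h$. Set $(x,\eta)=\sqrt h\,u$, with $u$ in a fixed small ball $B\subset\mathbb R^{1+n}$. Consider the family of functions

$$f(u)=h^{n/4}\int d^nY\ \big(\mathcal T'\Phi_a\big)^*(Y)\ \big(\mathcal TF\big)(x;y_1,y_2),\tag{3.7}$$

one for each pair of tame operators, with $\mathcal T'$ supported inside the patch. This family has two properties.

(i) *Each member obeys $\|f\|_{L^2(B)}\le C$.* This follows from Cauchy–Schwarz in $Y$ and (3.4). The prefactor in (3.7) cancels the Jacobian from $\eta$ to $u$.

(ii) *The flat Laplacian $\Delta_uf$ is a finite sum of members of the family and their first derivatives, multiplied by polynomials in $u$ with bounded coefficients.* To see this, insert (3.6) in (3.5), multiply by $h^{n/4}(\mathcal T'\Phi_a)^*$, and integrate over $Y$. The second term of (3.6) gives $-\Delta_uf/\bar z$, where $\frac14\le\bar z\le1$. The third term has the stated form, because $\eta\,\partial_\eta=u\,\partial_u$ and $\eta\eta/h=uu$. In the first term, integrate by parts in $Y$. Up to tame operators this produces
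$$\frac1m\,(L-m^2)\,\mathcal T'\Phi_a=\frac1m\,[L,\mathcal T']\,\Phi_a ,$$
and $[L,\mathcal T']/m$ is tame. This is the step that uses the mass shell of the parent.

For a smaller ball $B'$ and any integer $s\ge0$, the interior estimate for the Laplacian reads

$$\|f\|_{H^{s+1}(B')}\le C\big(\|f\|_{L^2(B)}+\|\Delta_uf\|_{H^{s-1}(B)}\big).$$

By (ii), an $H^s$ bound for all members of the family implies an $H^{s+1}$ bound for all members on a smaller ball. Starting from (i), finitely many steps and the Sobolev embedding give $|\partial_u^jf(0)|\le C$.

Each factor of $w$ acts as $\sqrt h\,\partial_u/\bar z$, with the frame absorbed into $\mathcal T'$. The integral in (3.3), with $F$ in place of $\Phi_b\Phi_c$, is therefore at most $Ch^{j/2-n/4}$, uniformly in $\beta$. This proves (3.3), and with it (3.1).

### Soft daughters and the total width

It remains to treat $z<1/m$. Here $m_b\le E_b<1$, so only finitely many species $b$ occur. The amplitude is gauge invariant, so for this leg we can use the ordinary covariant KK ansatz. Its wave function is polynomial in the four-dimensional momentum and polarization, with smooth profiles on $X$. It is thus bounded, together with its derivatives, for $E_b<1$.

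Keep $a$ and $c$ in light-cone gauge and move all internal derivatives off $\Phi_c$. The amplitude becomes $m^2\hat M^{-1-n/2}$ times a finite sum of overlaps $\int_X\Phi_c\,(\mathcal T'\Phi_a)^*$. The dependence on $k$ sits in bounded coefficients. Bessel's inequality and (3.4) give $\sum|\mathcal M_{bc}|^2\le Cm^4/\hat M^{n+2}$.

Inserting this and (3.1) into (2.5), we find

$$\Gamma_{\rm bulk}\le\frac C{\hat M^{n+2}}\Big(m^2+m^{1+n/2}\int_{1/m}^{3/4}dz\;z^{n/2-2}\Big).\tag{3.8}$$

Doing the integral and restoring $\mu$ gives (1.1).

As a check, take $n=1$. The spectrum of the softer daughter in (3.8) is $z^{-3/2}$ and the total width is $\mu m^2/M_p^2$. Both agree with the scalings found by explicit calculation of the graviton channels in [10].

## 4 Observational data and the uniqueness of the Dark Dimension

We now argue that two mesoscopic dimensions are excluded for any shape of $X$. The numerical limits in this section are order-of-magnitude estimates based on published constraints.

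The spin-2 modes are described by orthonormal eigenfunctions $\varphi_a$ of a scalar operator of the form (2.2). They couple to the brane with strength $\varphi_a(y_0)/\hat M^{1+n/2}$. Hörmander's local Weyl law [17] states that

$$\sum_{m_a\le E}\varphi_a(y_0)^2=\frac{\omega_nE^n}{(2\pi)^n}\,\big(1+O(\mu/E)\big),\tag{4.1}$$

where $\omega_n$ is the volume of the unit ball. Production rates are therefore those of a flat torus with the same $\hat M$. Supernova cooling depends only on production. It requires $1/R\gtrsim500$ eV for $n=3$ [8], and more for larger $n$. This leaves only $n=2$ to consider.

Define $R$ by $M_p^2=(2\pi R)^2\hat M^4$, so that $\mu\sim1/R$, and let $\gamma_a=(2\pi R)^2\varphi_a(y_0)^2$. The width into photons is [18]

$$\Gamma_{\gamma\gamma}=\gamma_a\Gamma_0,\qquad\Gamma_0=\frac{m^3}{80\pi M_p^2}.$$

By (4.1), $\sum_a\gamma_a\to2\pi R^2\int m\,dm$. The average $\bar\gamma$ of $\gamma_a$ over a wide mass window is the ratio of the warped volume to the unwarped one. It equals one without warping, and we take it to be of order one.

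Individual $\gamma_a$ can be very small or very large. However, each mode is produced in proportion to $\gamma_a$. The fraction of emitted gravitons of mass near $m$ that ever decay into the bulk is thus at most

$$\frac1{\sum_a\gamma_a}\sum_a\frac{\gamma_a\,\Gamma^{\rm bulk}_a}{\Gamma^{\rm bulk}_a+\gamma_a\Gamma_0}\ \le\ \frac{\max_a\Gamma^{\rm bulk}_a}{\bar\gamma\,\Gamma_0}\ \le\ \frac{80\pi C}{\bar\gamma}\,\frac\mu m\ln\frac m\mu .\tag{4.2}$$

For $m=100$ MeV and $R=1\,\mu$m this is $10^{-5}C$. The bulk lifetime exceeds $10^{23}\,{\rm s}/C$, while the neutron star that sets the heating limit is $5\times10^{14}$ s old. For couplings $\gamma_a\sim1$, as assumed in [4, 7], the heating limit therefore holds without KK number conservation. The value of that limit adopted in [7] is $R<59$ nm.

Relic gravitons give a stronger limit, and one that needs no assumption on the individual $\gamma_a$. The argument is that of [19, 20], applied to one dimension in [11]. The new input is that (1.1) prevents the relics from cascading away.

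Nucleosynthesis and the cosmic microwave background (CMB) require a reheating temperature above about 6 MeV [21]. We use $T_R=5$ MeV and neglect all earlier production. Inverse decays of photons, electrons and neutrinos produce each mode at the rate

$$\dot n_a=5\cdot\frac94\,\gamma_a\Gamma_0\,\frac{m^2T}{2\pi^2}\,K_1(m/T),$$

in the Boltzmann approximation. The yield is $\int_0^{T_R}dT\,\dot n_a/(sHT)$, where $s$ is the entropy density and $sH=5.1\,T^5/M_p$. We use

$$\int_0^\infty x^7K_1\,dx=2474,\qquad\int_0^\infty x^{10}K_1\,dx=1.47\times10^6 .$$

The tower then has $\rho/s=1.7\,R^2T_R^4/M_p$, with energy-weighted $\langle m^3\rangle=340\,T_R^3$, so typical masses are $m\approx35$ MeV. Compared with the dark matter value $\rho/s=0.44$ eV, its abundance is

$$\mathcal F\approx26\,\Big(\frac R{\mu{\rm m}}\Big)^2\Big(\frac{T_R}{5\ {\rm MeV}}\Big)^4 .\tag{4.3}$$

Overclosure alone gives only $R\lesssim0.2\,\mu$m. But for these masses and $R\ge1$ nm, (1.1) gives a bulk lifetime above $10^{21}\,{\rm s}/C$. The CMB is sensitive to decays before about $10^{15}$ s, so the cascade is irrelevant unless $C\gtrsim10^6$.

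The relics decay into photons and electrons with width $\frac32\gamma_a\Gamma_0$. There are two cases.

* **At least half of the production goes into modes with lifetime above $10^{14}$ s.** By Cauchy–Schwarz, these modes have $\sum\gamma_a^2\ge\frac14\bar\gamma\sum_{\rm all}\gamma_a$. They inject electromagnetic energy at a rate, per unit dark matter mass, of at least
$$4\times10^{-19}\,\bar\gamma\,(R/\mu{\rm m})^2\ {\rm s}^{-1}.$$
Planck limits this rate to about $10^{-24}\,{\rm s}^{-1}$ at these energies [22]. Hence $R\lesssim2$ nm.

* **Most of the production goes into modes with shorter lifetime.** This needs strong focusing of the wave functions on the brane. The error term in (4.1) implies $\gamma_a\lesssim mR$, so the decays occur after roughly $10^{10}(\mu{\rm m}/R)$ s. By then $\rho_{\rm DM}/\rho_\gamma\gtrsim0.1\,(\mu{\rm m}/R)^{1/2}$. At least a third of (4.3) is released electromagnetically, so $\Delta\rho_\gamma/\rho_\gamma\gtrsim(R/\mu{\rm m})^{3/2}$. The FIRAS limit of $6\times10^{-5}$ [23] again gives $R\lesssim2$ nm. For decays around or after recombination, the anisotropy limits are stronger still [22, 24].

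In summary, two large dimensions of any smooth shape must satisfy

$$R\lesssim2\ {\rm nm},\qquad\hat M\gtrsim200\ {\rm TeV},\qquad\lambda\equiv R\,\Lambda^{1/4}\lesssim2\times10^{-5}.\tag{4.4}$$

This improves the limit of [8] on $R$ by two orders of magnitude. It lies below the whole range $10^{-4}<\lambda<1$ of [2], and far below the preferred range $0.1$–$10\,\mu$m. Given the Swampland input of [2], a single Dark Dimension is the only possibility in this class of backgrounds.

## 5 Further implications

### The cascade in one dark dimension

It has been suggested that the suppression found in [10, 11] can be avoided if gravitons decay promptly into a bulk scalar tower, which then cascades [25]. This cannot happen under the assumptions of section 2, because (1.1) holds for every parent and every pair of daughters.

In a decay with momentum fraction $z$, the harder daughter has mass at least $(1-2z)m$. Weighting (3.8) by $z$, the fractional rate of mass loss for $n=1$ is at most $C(m\mu)^{3/2}/M_p^2$, for modes of any spin. The limit $R\lesssim0.2\,\mu$m of [11] on a flat dark dimension therefore cannot be evaded by a cascade through bulk fields of this kind.

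### Higher-order effects

A cubic vertex with $j$ extra derivatives, suppressed by a scale $M_*$, adds $(m/M_*)^j$ times a tame operator to the bracket in (3.2). By (3.3), its contribution to the width is at most of order

$$\frac{m^3}{M_p^2}\Big(\frac m\mu\Big)^{n/2}\Big(\frac m{M_*}\Big)^{2j}.$$

For four-derivative terms with $n=2$ and $M_*$ above a TeV, this is far below $\Gamma_0$.

Decays into three bulk particles are of higher order in $1/\hat M$. Dimensional analysis gives $\Gamma\sim m(m/\hat M)^8$, a lifetime above $10^{20}$ s for the relic masses and $\hat M\gtrsim10$ TeV. This is an estimate and not part of the bound.

### What remains open

We have not computed $C$, nor proved a matching lower bound for $n\ge2$. The application in section 4 needs only $C\ll10^6$. This is expected when all gradients, fluxes and bulk masses are of order $\mu$ and the number of bulk fields is moderate.

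The derivation does not cover singular defects such as branes with appreciable tension. Nor does it cover bulk structure at scales far above $\mu$, or large hidden sectors on other branes. A model with two dark dimensions would have to rely on an ingredient of this kind, since the absence of isometries is not enough.
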